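\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\dtv}{d_{\rm TV}}
\renewcommand{\d}{{\rm d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{The length of classical particle tracks in detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum particle with effective Planck constant $\eps$ undergoes $n$ approximate measurements. Benoist, Fraas and Fr\"ohlich showed that, for fixed $n$, the record converges in law to a noisy classical orbit as $\eps\to0$. We determine how fast $n$ may grow when the classical motion is regular. For scattering and for integrable motion, and for instruments with real amplitudes, the whole record is within $O(\eps^2n^4)$ of a classical one in total variation. The range $n=o(\eps^{-1/2})$ extends to KAM tori of non-integrable systems. For scattering and non-degenerate integrable motion, no choice of the initial state gives longer classical tracks. For quadratic Hamiltonians without hyperbolic directions we find the distance up to constant factors, for every state. An example shows that, without an assumption on the orbits, the classical description can fail after $O(|\log\eps|)$ measurements.
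\end{abstract}

\section{The problem, heuristic arguments, outline of results}

This paper is devoted to the following question: \textit{For how long does the track that a quantum particle leaves in a detector look like the track of a classical particle?}

We study it in the model of Benoist, Fraas and Fr\"ohlich \cite{BFF}. A particle obeys a Schr\"odinger equation in which a small parameter $\eps$ stands for $\hbar$. At intervals of length $\tau$ it is measured with a precision independent of $\eps$. The main theorem of that paper, \cite[Theorem 3.1]{BFF}, says that any \textit{fixed} number $n$ of outcomes converge in law, as $\eps\to0$, to independent noisy readings of a classical orbit with a random initial condition. It gives no information on growing $n$, although long tracks are needed to reconstruct the orbit.

Borns-Weil and Oltman \cite{BO} strengthened this theorem for quantum maps of the torus. They proved convergence in total variation up to the Ehrenfest time, which is of order $|\log\eps|$. The model with a quadratic Hamiltonian and a Gaussian instrument had been solved exactly in \cite{BBFF}. Classical behavior beyond the Ehrenfest time is also known for Lindblad evolutions \cite{HRR,GZ}. Those results concern the averaged state rather than the record, and they require a diffusion much stronger than the one, of order $\eps^2$, produced by the measurements considered here.

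\subsection{The expected time scale}
Consider a free particle. Each measurement changes its momentum by a centered random amount of order $\eps$. After $n$ steps, the path deviates from the best straight line by about $\eps n^{3/2}$. On the other hand, $n$ readings resolve a slowly varying deviation of size $n^{-1/2}$. The ratio of these two lengths is $\eps n^2$. The deviation is centered, so it shows up as an excess variance, and one expects an effect of size $(\eps n^2)^2$. The resulting time scale is familiar from the Gaussian theory of continuous measurement \cite{CM}.

We prove that this estimate is correct for the \textit{full law} of the record, for non-Gaussian instruments and for non-linear dynamics. Three observations enter the upper bound. First, the classical probability of any event varies with the initial condition on a scale $n^{-1/2}$, in suitable coordinates, because Fisher information is additive. Second, one quantum measurement can be replaced by a classical one at a cost of second order in Planck's constant. Third, the Fefferman--Phong inequality and convex duality produce a \textit{positive} distribution of initial conditions without loss of accuracy.

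The step-by-step replacement is in the spirit of Lindeberg's proof of the central limit theorem. Duality is used for a related simulation problem in \cite{SK}. Long-time Egorov theorems for scattering and integrable systems go back to \cite{Wang,BR}, and symbols adapted to a Lagrangian foliation appear in \cite{DZ}. We prove the versions that we need.

Sect.~2 fixes the setting, and Sect.~3 states the results. The upper bounds are proven in Sect.~4 and the lower bounds in Sect.~5. Sect.~6 contains examples and a counterexample. The Egorov estimates are derived in Appendix A.

\section{Semi-classical calculus, repeated measurements}

Let $\Gamma=\rr^d_x\oplus\rr^d_p$, $\mathcal H=L^2(\rr^d)$ and $\{a,b\}=\partial_pa\cdot\partial_xb-\partial_xa\cdot\partial_pb$. Weyl quantization with Planck constant $\eta$ is denoted by $\Op_\eta$, and $\hat a=\Op_\eps(a)$, where $0<\eps\le1$. Symbols may take values in the bounded operators between two Hilbert spaces.

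For $\lambda\geq1$ we write $c\in S(\lambda)$ if $\|\partial^\alpha c\|\le C_\alpha\lambda^{|\alpha|}$ for all $\alpha$. Constants are always uniform in $\eps$, $n$, time and the outcomes. For operators, $O(\cdot)$ refers to the norm. The notation $a\prec b$ means that $b=1$ on $\supp a$. The following facts hold when $\eta\lambda^2$ is bounded; see \cite[\S\S18.5--18.6]{Hor} and \cite[Ch.~4]{Zw}.
\begin{enumerate}
\item[(C1)] $\|\Op_\eta(c)\|$ is bounded by a constant times finitely many of the numbers $\lambda^{-|\alpha|}\sup\|\partial^\alpha c\|$.
\item[(C2)] The Moyal product $c\#c'=cc'+\frac\eta{2i}\{c,c'\}+\dots$ is bounded on $S(\lambda)$. The remainder after $N$ terms is $\eta^N$ times a sum of bounded bilinear maps on $S(\lambda)$, applied to $N$-th derivatives of $c$ and $c'$. Thus it lies in $(\eta\lambda)^NS(\lambda)$ if one factor is in $S(1)$. If one factor is scalar, the even terms cancel in commutators and the odd terms in anticommutators.
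\item[(C3)] (Fefferman--Phong \cite{FP}.) If $c\in S(\lambda)$ is scalar and $c\ge0$, then $\Op_\eta(c)\ge-C(\eta\lambda^2)^2$.
\end{enumerate}

The Hamilton function $h$ is real and smooth, with $\partial^\alpha h$ bounded for $|\alpha|\ge2$. Its flow is $\phi_t$, and we set $U(t)=e^{-it\hat h/\eps}$, $U=U(\tau)$ and $\phi=\phi_\tau$. The position component of $\phi^k(\xi)$ is $x_k(\xi)$. By (C2),
\begin{equation}\label{comm}
\tfrac i\eps[\hat h,\hat c]=\Op_\eps(\{h,c\})+O(\eps^2\lambda^3),\qquad c\in S(\lambda).
\end{equation}

For density matrices $\rho_\eps$ and a probability measure $\mu_0$, we write $\rho_\eps\to\mu_0$ if $\tr(\rho_\eps\hat a)\to\int a\,\d\mu_0$ for all $a\in C_c^\infty(\Gamma)$. The standard coherent states are denoted by $|\xi\rangle$. The Husimi measure of $\rho$ is $(2\pi\eps)^{-d}\langle\xi|\rho|\xi\rangle\d\xi$. The integral of $c\in S(\lambda)$ against it is $\tr(\rho\hat c)+O(\eps\lambda^2)$.

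\subsection{Instruments and their records}
Outcomes lie in a $\sigma$-finite measure space $(E,\nu)$, with $\mathcal K=L^2(E,\nu)$ separable.

\medskip\noindent\textbf{Properties of amplitudes.} \textit{The map $f:\Gamma\to\mathcal K$, $\xi\mapsto(f_q(\xi))_{q\in E}$, belongs to $S(1)$, $\|f(\xi)\|=1$ for all $\xi$, and $\hat f:\mathcal H\to\mathcal K\otimes\mathcal H$ is an isometry.}

\medskip
The last property is automatic if $f$ depends only on $x$. An unrecorded index, as in \cite{BFF}, may be treated as part of $q$ in all upper bounds, since forgetting it decreases total variation distances. We call the instrument \textit{real} if all $f_q$ are real. We call it \textit{standard} if $E=\rr^d$, $\nu$ is Lebesgue measure and $f_q(x,p)=g(q-x)$, where $g$ is a real Schwartz function with $\int g^2=1$ and $\int qg^2=0$. In that case the matrices $\Sigma=\int qq^tg^2$ and $\cI=\int\nabla g\nabla g^t$ are positive definite.

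Set $M_k=U^{-k}\hat fU^k$ and $W_n=M_{n-1}\cdots M_0:\mathcal H\to L^2(E^n)\otimes\mathcal H$. The law of the record $(Q_0,\dots,Q_{n-1})$ in the state $\rho$ is given by
$$\int F\,\d\PP^{(n)}_{\eps,\rho}=\tr\big(\rho\,W_n^*(F\otimes1)W_n\big).$$
The classical laws are
$$\d P^{(n)}_\xi=\prod_{k<n}|f_{q_k}(\phi^k\xi)|^2\d\nu(q_k),\qquad P^{(n)}_\mu=\int P^{(n)}_\xi\,\d\mu(\xi),$$
and $\EE_\xi$ denotes expectation under $P_\xi^{(n)}$. With $\dtv(P,P')=\sup_{0\le F\le1}\int F\,\d(P-P')$, we define
$$\Delta_n(\eps,\rho)=\inf_\mu\dtv\big(\PP^{(n)}_{\eps,\rho},P^{(n)}_\mu\big),$$
where $\mu$ ranges over all probability measures on $\Gamma$. These distances are non-decreasing in $n$. We say that a family $\rho_\eps\to\mu_0$ has \textit{classical tracks of length} $n=n(\eps)$ if there are probability measures $\mu_\eps$, converging weakly to $\mu_0$, with $\dtv(\PP^{(n)}_{\eps,\rho_\eps},P^{(n)}_{\mu_\eps})\to0$. If $n\to\infty$, this implies the conclusion of \cite[Theorem 3.1]{BFF}.

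\section{Statement of results}

We consider two kinds of regular motion.

\medskip\noindent\textbf{Escaping orbits.} Suppose that $h=\frac12|p|^2+V(x)$, with $|\partial^\alpha V|\le C_\alpha\langle x\rangle^{-\beta-|\alpha|}$ for some $\beta\in(0,1)$. Then $\Gamma_{\rm esc}$ is the set of points of positive energy whose forward orbit is unbounded. For other $h$ we set $\Gamma_{\rm esc}=\emptyset$.

\medskip\noindent\textbf{Invariant tori.} An \textit{action-angle domain} is an open subset of $\Gamma$ with symplectic coordinates $(\theta,I)\in\mathbb T^d\times\mathcal D$ in which $h=K(I)$. We write $\omega=\nabla K$.

\medskip
Let $\Gamma_{\rm reg}$ be the union of $\Gamma_{\rm esc}$ and all action-angle domains. It is an open set.

\begin{theorem}\label{main}
Let $\chi\in C_c^\infty(\Gamma_{\rm reg})$, $0\le\chi\le1$. There is a constant $C$ such that, for all $\eps$, all $n$ and all states $\rho$,
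$$\Delta_n(\eps,\rho)\le C\err+2|1-\tr(\rho\hat\chi)|,\qquad
\err=\begin{cases}\eps^2n^4&\text{for a real instrument,}\\ \eps n^{5/2}&\text{for an arbitrary instrument.}\end{cases}$$
If $\rho_\eps\to\mu_0$ and $\mu_0(\Gamma_{\rm reg})=1$, then $(\rho_\eps)$ has classical tracks of every length $n(\eps)$ for which $\err\to0$.
\end{theorem}

The method also applies to non-integrable systems, and for mixed states it can give the limit law of \cite{BFF} itself.

\medskip\noindent\textbf{Assumption (KAM).} \textit{An open subset of $\Gamma$ has symplectic coordinates $(\theta,I)\in\mathbb T^d\times\mathcal D$ in which $h-K(I)$ vanishes to infinite order on $\mathbb T^d\times\Lambda$, for a smooth function $K$ and a compact set $\Lambda\subset\mathcal D$.}

\begin{theorem}\label{ext}
Let $n(\eps)$ be such that $\err\to0$.
\begin{enumerate}
\item[(i)] Assume (KAM). Let $\rho_\eps\to\mu_0$, and suppose that, for some $\delta>0$, the Husimi measure of $\{\operatorname{dist}(I,\Lambda)\le\eps^\delta\}$ tends to $1$. Then $(\rho_\eps)$ has classical tracks of length $n$.
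\item[(ii)] Let $\mu_0$ be absolutely continuous, with $\mu_0(\Gamma_{\rm reg})=1$, and let $\rho_\eps=\int|\xi\rangle\langle\xi|\,\d\mu_0(\xi)$. Then $\dtv(\PP^{(n)}_{\eps,\rho_\eps},P^{(n)}_{\mu_0})\to0$.
\end{enumerate}
\end{theorem}

Next we state the converse. On tori it requires some shear, and it requires that the sampled positions determine the orbit.

\medskip\noindent\textbf{Assumption (T).} \textit{Either $\cO=\Gamma_{\rm esc}$, or $\cO$ is an action-angle domain on which the Hessian $K''$ is nowhere the zero matrix and on which, for some $\ell$, the map $\xi\mapsto(x_0(\xi),\dots,x_{\ell-1}(\xi))$ is an injective immersion.}

\begin{theorem}\label{conv}
Let the instrument be standard, assume (T), and let $\mu_0(\cO)=1$. There are $c>0$ and a function $G$, with $G(t)\ge c\min(1,t^2)$ and $G(t)\to1$ as $t\to\infty$, such that, for all $t>0$, all $\rho_\eps\to\mu_0$ and all $\mu_\eps\to\mu_0$,
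$$\liminf_{\eps\to0}\eps n^2>t\quad\Longrightarrow\quad\liminf_{\eps\to0}\dtv\big(\PP^{(n)}_{\eps,\rho_\eps},P^{(n)}_{\mu_\eps}\big)\ge G(t).$$
Hence $(\rho_\eps)$ has classical tracks of length $n$ if and only if $\eps n^2\to0$.
\end{theorem}

For the dynamics of \cite[Theorem 3.6]{BFF}, no condition on the state is needed.

\medskip\noindent\textbf{Assumption (QF).} \textit{The function $h$ is a quadratic form, the matrix $J$ of $\phi$ has its spectrum on the unit circle, and its block $J_{xp}$ is invertible. Let $r$ be the size of the largest Jordan block of $J$.}

\begin{theorem}\label{qf}
Assume (QF), and let the instrument be standard. There are $c,C,n_0>0$ such that, for all $\eps$, all $n\ge n_0$ and every state $\rho$,
$$c\min(1,\eps^2n^{2r})\le\Delta_n(\eps,\rho)\le C\min(1,\eps^2n^{2r}).$$
Moreover, $\inf_\rho\Delta_n(\eps,\rho)\to1$ as $\eps n^r\to\infty$. The upper bound holds for every real instrument. For an arbitrary instrument, $\Delta_n\le C\eps n^{r+1/2}$.
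\end{theorem}

One might hope that a power of $1/\eps$ can be reached for every Hamiltonian and every state. This is false.

\begin{proposition}\label{log}
(i) For every $h$ there is $c>0$ such that every family $\rho_\eps\to\mu_0$ has classical tracks of length $\lfloor c|\log\eps|\rfloor$.

(ii) There are $V\in C_c^\infty(\rr)$, $\tau>0$, a real instrument depending only on $x$, and pure states $\rho_\eps$, such that, for $h=\frac12p^2+V$ and along a sequence $\eps\to0$, one has $\Delta_n(\eps,\rho_\eps)\ge c>0$ with $n=2+2|\log\eps|/\tau$.
\end{proposition}

Part (i) is an analogue on $\rr^{2d}$ of the result of \cite{BO} and is included for comparison. We do not determine the length of classical tracks on chaotic sets, and we prove no converse under (KAM) alone.

\section{Proofs of Theorems \ref{main} and \ref{ext}}

All upper bounds follow from a long-time version of Assumption (SC) of \cite{BFF}. It says that, in suitable coordinates, the $n$ measurements have uniformly smooth symbols, at the price of a larger Planck constant $\eta$.

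\medskip\noindent\textbf{Assumption (R).} \textit{A smooth function $\chi:\Gamma\to[0,1]$ satisfies (R) with parameter $\eta=\eta(\eps,n)\geq\eps$ if the following objects exist whenever $\eta n$ stays bounded: a unitary operator $\cF$; a diffeomorphism $\kappa$ from an open set $\mathcal Z\subset\rr^{2d}$ onto a neighborhood of $\supp\chi$, with $\eta\{a\circ\kappa,b\circ\kappa\}=\eps\{a,b\}\circ\kappa$; and real functions $\zeta,\zeta'\in S(1)$ supported in $\mathcal Z$. For $0\le k\le n$ they are required to satisfy:}
\begin{enumerate}
\item[(R1)] \textit{$\chi\circ\kappa\in S(1)$ (extended by zero), $\chi\circ\kappa\prec\zeta\prec\zeta'$, and all derivatives of positive order of $\phi^k\circ\kappa$ are bounded on $\mathcal Z$;}
\item[(R2)] \textit{$\cF^*\Op_\eps(\chi a)\cF=\Op_\eta((\chi a)\circ\kappa)+O(\eta^2)$ for scalar $a\in S(1)$;}
\item[(R3)] \textit{$\Op_\eta(\zeta)\cF^*M_k\cF=\Op_\eta(\zeta)\Op_\eta(f_k)+O(\eta^2)$, where $f_k=\zeta'\cdot(f\circ\phi^k\circ\kappa)$.}
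\end{enumerate}

The next proposition is proven in Appendix A.

\begin{proposition}\label{frames}
Assumption (R) holds
\begin{enumerate}
\item[(a)] for $\chi\in C_c^\infty(\Gamma_{\rm esc})$, with $\eta=\eps n$;
\item[(b)] for $\chi$ supported near a given point of an action-angle domain, with $\eta=\eps n$;
\item[(c)] under (QF), for $\chi=1$, with $\eta=\eps n^{r-1}$;
\item[(d)] for every $h$, for $\chi=1$, with $\eta=\eps e^{Cn}$.
\item[(e)] Assume (KAM), and let $0<\delta\le1/8$ and $n\ge\eps^{-3\delta}$. There are $\chi\in S(\eps^{-\delta})$, with $0\le\chi\le1$ and $\chi=1$ where $\operatorname{dist}(I,\Lambda)\le\eps^\delta$, and a map $\phi'$ with $\phi^k-\phi'^k=O(\eps^\infty)$ on $\supp\chi$ for $k\le1/\eps$. The function $\chi$ is a sum of a fixed number of functions that satisfy (R) with $\eta=\eps n$ and with $\phi'$ in place of $\phi$.
\end{enumerate}
\end{proposition}

In the next two lemmas, $\chi$ satisfies (R), $m\le n$, and $c(q;z)$ is a scalar symbol that depends measurably on $q\in E^m$ and is supported in $\supp(\chi\circ\kappa)$. For $0\le k\le m$ we set
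$$c_k(q_0,\dots,q_{k-1};z)=\EE_{\kappa(z)}\,c(q_0,\dots,q_{k-1},Q_k,\dots,Q_{m-1};z).$$

\begin{lemma}\label{fisher}
If $c\in S(\lambda)$ and $\lambda\ge\sqrt m$, then $c_k\in S(\lambda)$.
\end{lemma}

\begin{proof}
We have $c_k=\langle\Psi,c\Psi\rangle$, where $\Psi(z)=\bigotimes_{k\le j<m}\psi_j(z)$ and $\psi_j=f\circ\phi^j\circ\kappa$. Fix $z_0\in\mathcal Z$. Since $\|\psi_j\|=1$, the vector $\langle\psi_j,\nabla\psi_j\rangle(z_0)$ is purely imaginary, and it is bounded. Multiplying $\psi_j$ by a linear phase, which does not change $c_k$, we may assume that it vanishes. Now
$$\|\partial^\alpha\Psi(z_0)\|^2=\partial_z^\alpha\partial_{z'}^\alpha\prod_j\langle\psi_j(z),\psi_j(z')\rangle\Big|_{z=z'=z_0}.$$
At $(z_0,z_0)$ each factor equals $1$ and has zero gradient. In a non-zero term of Leibniz's formula, at most $|\alpha|$ factors are therefore differentiated. There are $O(m^{|\alpha|})$ such terms, each bounded by (R1). Thus $\|\partial^\alpha\Psi(z_0)\|\le C_\alpha m^{|\alpha|/2}$, and the claim follows.
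\end{proof}

\begin{lemma}\label{tele}
If $c\in S(\sqrt n)$, then
$$W_m^*\,\cF\Op_\eta(c)\cF^*\,W_m-\cF\Op_\eta(c_0)\cF^*$$
is $O(m\eta^2n)$ for a real instrument and $O(m\eta\sqrt n)$ in general.
\end{lemma}

\begin{proof}
Fix $q_0,\dots,q_{k-1}$, and regard $b=c_{k+1}$ as a symbol whose values are multiplication operators on $\mathcal K$. It lies in $S(\sqrt n)$ by Lemma \ref{fisher}. Since $b\prec\zeta$, (C2) gives $\Op_\eta(b)=\Op_\eta(\zeta)\Op_\eta(b)\Op_\eta(\zeta)+O(\eta^3n^{3/2})$. Insert these cutoffs, apply (R3) and its adjoint, and remove them again. As $\eta n$ is bounded, we obtain
\begin{equation}\label{step}
M_k^*\,\cF\Op_\eta(b)\cF^*\,M_k=\cF\Op_\eta(f_k^*\#b\#f_k)\cF^*+O(\eta^2\sqrt n).
\end{equation}
Since $f_k\in S(1)$, we have, modulo $\eta^2nS(\sqrt n)$,
\begin{equation}\label{first}
f_k^*\#b\#f_k=c_k+\frac\eta{2i}\int_E\big(\{\bar f_k,b\}f_k+\bar f_k\{b,f_k\}+b\{\bar f_k,f_k\}\big)\d\nu.
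\end{equation}
The last term lies in $\eta\sqrt n\,S(\sqrt n)$. For a real instrument its integrand vanishes identically. All estimates are uniform in the earlier outcomes, and $W_k$ is an isometry. So consecutive terms of the sequence $W_k^*\cF\Op_\eta(c_k)\cF^*W_k$ differ by $O(\eta^2n)$, or by $O(\eta\sqrt n)$ in general. Summing over $k<m$ proves the lemma.
\end{proof}

From now on, $\err=(\eta n)^2$ for a real instrument and $\err=\eta n^{3/2}$ in general. For $\eta=\eps n$ this agrees with Theorem \ref{main}.

\begin{proposition}\label{abstract}
Let $\chi=\sum_i\chi_i\neq0$ be a sum of a fixed number of functions satisfying (R) with parameter $\eta$, and let $\hat\chi\le1+O(\eta^2)$. Fix real functions $a_1,\dots,a_N\in C_c^\infty(\Gamma)$ with $|a_j|\le1$. For every state $\rho$ there is a probability measure $\mu$ on $\supp\chi$ with
$$\dtv\big(\PP^{(n)}_{\eps,\rho},P_\mu^{(n)}\big)+\max_j\Big|\tr\big(\rho\Op_\eps(\chi a_j)\big)-\int a_j\,\d\mu\Big|\le C\err+2|1-\tr(\rho\hat\chi)|.$$
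\end{proposition}

\begin{proof}
We may assume that $\err\le1$, so that $\eta n\le1$ and $(\eta n)^2\le\err$. Let $0\le F\le1$ and $a_F(\xi)=\EE_\xi F$. By (R2) and Lemma \ref{tele}, applied to $c=F\cdot(\chi_i\circ\kappa_i)$,
\begin{equation}\label{povm}
W_n^*(F\otimes\hat\chi_i)W_n=\cF_i\Op_\eta\big((\chi_ia_F)\circ\kappa_i\big)\cF_i^*+O(\err).
\end{equation}
For $F=1$ this gives $W_n^*(1\otimes\hat\chi)W_n=\hat\chi+O(\err)$. Since $1-\hat\chi\ge-C\err$, it follows that
\begin{equation}\label{rest}
-C\err\le W_n^*\big(F\otimes(1-\hat\chi)\big)W_n\le1-\hat\chi+C\err.
\end{equation}

Let $a=\sum t_ja_j$ with $t_j$ real and $\sum|t_j|\le1$, and set $A=\sup_{\supp\chi}(a_F+a)\in[-1,2]$. The symbol $(\chi_i(A-a_F-a))\circ\kappa_i$ is non-negative and lies in $S(\sqrt n)$. By (C3), its quantization is at least $-C(\eta n)^2$. Summing over $i$ and using (R2), \eqref{povm} and \eqref{rest}, we get
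$$W_n^*(F\otimes1)W_n+\Op_\eps(\chi a)\le A\hat\chi+1-\hat\chi+C\err.$$
Hence
\begin{equation}\label{dual}
\int F\,\d\PP^{(n)}_{\eps,\rho}+\tr\big(\rho\Op_\eps(\chi a)\big)-\sup_\mu\Big(\int F\,\d P^{(n)}_\mu+\int a\,\d\mu\Big)\le C\err+2|1-\tr(\rho\hat\chi)|,
\end{equation}
where $\mu$ ranges over the probability measures on $\supp\chi$.

Equip the real space $L^1(E^n)\oplus\rr^N$ with the norm $\frac12\|\cdot\|_1+|\cdot|_\infty$. The pairs $(F-\frac12,t)$ form its dual unit ball. The points $(P^{(n)}_\mu,(\int a_j\d\mu)_j)$ form a convex set. By the Hahn--Banach theorem, the distance from $(\PP^{(n)}_{\eps,\rho},(\tr\rho\Op_\eps(\chi a_j))_j)$ to this set is the supremum over $(F,t)$ of the left side of \eqref{dual}. Enlarging $C$ gives the claim.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.} By a partition of unity and Proposition \ref{frames}(a),(b), $\chi$ is a finite sum of functions satisfying (R) with $\eta=\eps n$. By (C3), $\hat\chi\le1+C\eps^2$. Proposition \ref{abstract} gives the bound.

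For the second claim, choose a sequence $(a_j)$ in $C_c^\infty$ that is dense in the unit ball of $C_0(\Gamma)$. Given $N$, choose $\chi$ with $\int\chi\,\d\mu_0\ge1-1/N$. For small $\eps$, Proposition \ref{abstract} gives $\mu$ for which the total variation distance and the numbers $|\int a_j\,\d(\mu-\mu_0)|$, $j\le N$, are at most $4/N$. Now let $N\to\infty$ sufficiently slowly as $\eps\to0$.\hfill$\square$

\medskip
The same argument, with Proposition \ref{frames}(c) and (d), proves the upper bounds in Theorem \ref{qf} and Proposition \ref{log}(i).

\medskip\noindent\textit{Proof of Theorem \ref{ext}.} (i) We may decrease $\delta$ and increase $n$ so that $\delta\le1/8$ and $n\ge\eps^{-3/8}$; this preserves $\err\to0$. Take $\chi$ from Proposition \ref{frames}(e). By (C3), $\hat\chi\le1+O(\eta^2)$. The hypothesis on the Husimi measures gives $\tr(\rho_\eps\hat\chi)\to1$ and $\tr(\rho_\eps\Op_\eps(\chi a_j))\to\int a_j\d\mu_0$. The preceding argument proves the claim with $\phi'$ in place of $\phi$, and with $\mu_\eps$ carried by $\supp\chi$. Since $f$ is Lipschitz, replacing $\phi'$ by $\phi$ changes the classical law by $O(\eps^\infty)$.

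(ii) Both laws depend linearly on $\mu_0$, and contractively in total variation. So we may assume that $\d\mu_0=v^2\d\xi$, where $v\in C_c^\infty$ is real and $v\prec\chi$ for a single $\chi$ satisfying (R). Then $\rho_\eps=(2\pi\eps)^d\hat v^2+o(1)$ in trace norm. The operators $A=\cF^*\hat v\cF$ and $B=\Op_\eta(v\circ\kappa)$ have the same Hilbert--Schmidt norm, and $\|A\|_1=O(\eps^{-d})$. By (R2),
$$\|A-B\|_2^2=2\tr A(A-B)=O(\eta^2\eps^{-d}).$$
Thus $\cF^*\rho_\eps\cF=(2\pi\eps)^dB^2+o(1)$ in trace norm. By \eqref{povm}, \eqref{rest} and the trace formula for Weyl symbols,
$$\int F\,\d\PP^{(n)}_{\eps,\rho_\eps}=\Big(\frac\eps\eta\Big)^d\int(v\circ\kappa)\,\big[(v\circ\kappa)\#((\chi a_F)\circ\kappa)\big]\d z+o(1)=\int v^2a_F\,\d\xi+o(1),$$
uniformly in $F$. In the last step we used (C2) and the Jacobian $(\eps/\eta)^d$ of $\kappa$.\hfill$\square$

\section{Proofs of the lower bounds}

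In both proofs we construct a statistic $S$ that is insensitive to the initial condition but registers the recoil of the particle.

\subsection{Quasi-free dynamics: end of the proof of Theorem \ref{qf}}
Let $X_k=U^{-k}\hat xU^k$, $\pi_k=-i\nabla_{q_k}$ and $C_k=(J^k)_{xp}$. Then $W_n\psi=\mathcal U(g^{\otimes n}\otimes\psi)$, where $\mathcal U=e^{-i\pi_{n-1}\cdot X_{n-1}}\cdots e^{-i\pi_0\cdot X_0}$. The commutation relations give
$$\mathcal U^*q_k\,\mathcal U=q_k+X_k-\eps\sum_{j<k}C_{k-j}\pi_j.$$
Suppose that vectors $s_k\in\rr^d$ satisfy $\sum_ks_k\cdot x_k(\xi)=0$ for all $\xi$. Then $S=\sum s_k\cdot Q_k$ corresponds to the operator
\begin{equation}\label{stat}
\sum_j(s_j\cdot q_j-w_j\cdot\pi_j),\qquad w_j=\eps\sum_{k>j}C_{k-j}^t\,s_k,
\end{equation}
which does not act on the particle. Put $T=\eps n^r$. We claim that, for large $n$, there is such a sequence with
\begin{equation}\label{sizes}
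|s_j|\le Cn^{-1/2},\qquad|w_j|\le CTn^{-1/2},\qquad\sum|w_j|^2\ge cT^2.
\end{equation}

Write $C_k=\sum_zz^kR_z(k)$, where $z$ runs over the eigenvalues of $J$ and the $R_z$ are matrix polynomials of degree less than $r$. Since $J_{xp}$ is invertible, $(x_0,x_1)$ are linear coordinates on $\Gamma$. So $J^k$ is a fixed linear function of the brackets $\{x_{k+i},x_j\}$, $i,j\in\{0,1\}$, that is, of $C_{k-1},C_k,C_{k+1}$. As $\|J^k\|\ge ck^{r-1}$, some $R_z$ has degree exactly $r-1$. Let $B$ be its leading coefficient. Choose $v$ with $B^tv\ne0$ and $0\ne\gamma\in C_c^\infty(0,1)$, and set
$$s_k=n^{-1/2}z^{-k}\gamma^{(r)}(k/n)\,v.$$
The function $\gamma^{(r)}$ annihilates polynomials of degree less than $r$. Poisson summation therefore gives $\sum s_k\cdot x_k(\xi)=O(n^{-\infty})|\xi|$, and a change of $s_0,s_1$ by $O(n^{-\infty})$ makes this sum vanish. Comparing the contribution of $z$ with an integral, and summing by parts for the other eigenvalues, we find
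$$w_j=Tn^{-1/2}\big((-1)^r(r-1)!\,z^{-j}\gamma(j/n)B^tv+O(1/n)\big).$$
Either the real or the imaginary part of $s$ now satisfies \eqref{sizes}.

Let $\mathcal A(a,b)=\int e^{ia\cdot q}g(q+b/2)g(q-b/2)\,\d q$. By \eqref{stat}, the characteristic function of $S$ is $\varphi(y)=\prod_j\mathcal A(ys_j,yw_j)$ in every quantum state. Under every classical law it is $\varphi_0(y)=\prod_j\mathcal A(ys_j,0)=1+O(y^2)$. The function $\mathcal A$ is even in $b$, and its Hessian in $b$ at the origin is $-\cI$. Hence $|\mathcal A(a,b)|\le|\mathcal A(a,0)|e^{-c|b|^2}$ near the origin, and
$$|\varphi(y)|\le|\varphi_0(y)|\,e^{-cy^2T^2}\qquad\text{if }|y|(1+T)\le c\sqrt n.$$
Take $y$ equal to a small constant times $(1+T)^{-1}$. Since $|\varphi-\varphi_0|\le2\dtv$, we get $\Delta_n\ge c\min(1,T^2)$.

If $T\to\infty$, then $n\to\infty$. Set $R=\max(\sqrt T,Tn^{-1/4})$, and use the test function $F=\int_{-1}^1(1-|y|)e^{iyS/R}\d y\in[0,1]$. Its classical mean is $1-O(R^{-2})$, and its quantum mean is $O(R/T)$. Thus $\Delta_n\to1$.\hfill$\square$

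\begin{remark}
The exponent $5/2$ for complex amplitudes is optimal, too. For a free particle, replace $g$ by $e^{iv\cdot q}g$, with $0\ne v\in\rr^d$, and use this $v$ and some $\gamma\ge0$ above. By \eqref{stat}, the quantum mean of $S$ has size $\eps n^{5/2}$, and its variance is $O(1+\eps^2n^4)$. Classically, $S$ is centered, with bounded variance. So $\Delta_n\to1$ as $\eps n^{5/2}\to\infty$.
\end{remark}

\subsection{Non-linear dynamics: proof of Theorem \ref{conv}}
By monotonicity we may take $n=\lfloor\sqrt{t/\eps}\rfloor$, so that $\eta=\eps n$ is of order $1/n$. Fix $\chi\in C_c^\infty(\cO)$, $0\le\chi\le1$. We use the first $m=\lfloor n^{9/10}\rfloor$ outcomes to estimate the orbit, and the remaining ones to test it. Given vectors $s_k$, $m\le k<n$, define functions on $\cO$ by
$$Y_k=\sum_{j\ge k}s_j\cdot x_j,\qquad w_k=\eps\{x_k,Y_{k+1}\},\qquad v_k=\sum_{j\ge k}\big(s_j^t\Sigma s_j+w_j^t\,\cI w_j\big).$$

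\begin{lemma}\label{test}
There are an estimator $\tilde\xi(Q_0,\dots,Q_{m-1})$ and vectors $s_k(\tilde\xi)=O(n^{-1/2})$, with $\sum s_k^t\Sigma s_k=1$, such that, with $P_\xi$-probability $1-o(1)$,
$$Y_m(\xi)-Y_m(\tilde\xi)=o(1),\qquad v_m(\xi)\ge1+\varrho(\xi)t^2,$$
uniformly in $\xi\in\supp\chi$. Here $\varrho>0$ is a smooth function on $\cO$, independent of $t$ and $\chi$.
\end{lemma}

\begin{proof}
\textit{The estimator.} Let $\|\cdot\|$ be the Euclidean norm over the times $k<m$. Let $\tilde\xi$ minimize $\|Q-x(\xi')\|$ as $\xi'$ runs over an $n^{-2}$-net of $\supp\chi$ with $O(n^{4d})$ points. The derivative of $\phi^k$ is $O(n)$ near $\supp\chi$; for escaping orbits see Lemma \ref{jacobi}. So some point of the net has $\|x(\xi')-x(\xi)\|\le1$. The errors $Q_k-x_k(\xi)$ are i.i.d.\ and centered, with all moments finite. By Rosenthal's inequality and a union bound, with probability $1-o(1)$,
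$$|\langle Q-x(\xi),x(\xi')-x(\xi)\rangle|\le n^{1/100}\|x(\xi')-x(\xi)\|\quad\text{for all $\xi'$ in the net}.$$
On this event, $D:=\|x(\tilde\xi)-x(\xi)\|\le Cn^{1/100}$.

Put $Z=(x(n\tau),np(n\tau))$ for escaping orbits, and $Z=(\theta,I,n\omega(I))$ for tori. In both cases $x_k$, $k\le n$, is a function of $Z$ with bounded derivatives, on a neighborhood of fixed size of $Z(\xi)$. This follows from Lemma \ref{jacobi} and from the explicit form of the flow, respectively. We claim that
\begin{equation}\label{Z}
|Z(\tilde\xi)-Z(\xi)|\le CDnm^{-3/2}=O(n^{-1/3}).
\end{equation}
For escaping orbits, the difference $y(s)$ of the two paths satisfies $|\ddot y|\le C\langle s\rangle^{-2-\beta}|y|$ by \eqref{escape}. (Use the bound on $V''$ if $|y|$ is small compared with $\langle s\rangle$, and the bound on $\nabla V$ otherwise.) So $y$ is affine on $[m\tau/2,m\tau]$ up to a relative error $O(m^{-\beta})$, whence $|y(m\tau)|+m|\dot y(m\tau)|\le CD/\sqrt m$. By Gronwall's lemma, $|y(s)|/s+|\dot y(s)|\le CDm^{-3/2}$ for $s\ge m\tau$, which gives \eqref{Z}.

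For tori, (T) gives $\sum_{k<m-\ell}|\phi^k\tilde\xi-\phi^k\xi|^2\le CD^2$. In particular, the actions and the frequencies differ by $O(D/\sqrt m)=o(1)$. Then \eqref{Z} follows from the elementary inequality
$$\frac1N\sum_{k<N}|e^{i(a+kb)}-1|^2\ge c\min(1,a^2+N^2b^2),\qquad|a|,|b|\le\pi,\quad N\ge2.$$

\textit{The vectors $s_k$.} For escaping orbits, let $\sigma_k=b$ be a fixed unit vector. For tori, let $b$ be a unit vector with $|K''b|=\|K''\|$ at $\tilde\xi$, and put $L_k=\partial_\theta x_k(\tilde\xi)$. Divide time into blocks of length $\ell$. By (T), $\sum L_k^tL_k\ge c$ on each block. So there are bounded vectors $\sigma_k$ with $\sum L_k^t\sigma_k=\ell b$ on each block.

Let $s_k$ be proportional to $n^{-1/2}\gamma''(k/n)\sigma_k$, with $\sum s_k^t\Sigma s_k=1$. Here $\gamma$ is a unit vector in a fixed $(3d+1)$-dimensional subspace of $C_c^\infty(0,1)$. The normalizing factor is bounded above and below. We choose $\gamma$ so that $\sum s_k\cdot\partial_Zx_k=0$ at $Z(\tilde\xi)$, which imposes at most $3d$ linear conditions. Taylor's formula and \eqref{Z} give $Y_m(\xi)-Y_m(\tilde\xi)=O(n^{1/2}n^{-2/3})$.

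Up to a common sign, for $j<k$, the matrix $\{x_j,x_k\}(\xi)$ equals
$$(k-j)\tau\mathbf 1+O(n\langle j\rangle^{-\beta})\qquad\text{or}\qquad(k-j)\tau L_jK''L_k^t+o(n).$$
The first formula follows from Lemma \ref{jacobi}, and the second from $x_k=x_0(\theta+k\tau\omega(I),I)$ and \eqref{Z}. Since $\int_a^1\gamma''(y)(y-a)\d y=\gamma(a)$, the vector $w_j$ is, up to sign and the normalizing factor,
$$\tau\eps n^{3/2}\big(\gamma(j/n)b+O(\langle j\rangle^{-\beta})\big)\qquad\text{or}\qquad\tau\eps n^{3/2}\big(\gamma(j/n)L_jK''b+o(1)\big).$$
Hence $\sum w_j^t\cI w_j\ge ct^2$ for large $n$. For escaping orbits, $c$ does not depend on $\xi$. For tori it depends only on the torus, and it is locally bounded below. Take for $\varrho$ a smooth positive minorant.
\end{proof}

Let $u(y)=1-e^{-y^2/2R^2}$, with $R^2=\max(1,t)$, and let $u_v$ be its convolution with a centered Gaussian of variance $v$. Then $\partial_vu_v=\frac12u_v''$, and $u_v(0)=1-(1+v/R^2)^{-1/2}$ is increasing in $v$. Our test function is
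$$F=u(S),\qquad S=\sum_{k\ge m}s_k\cdot\big(Q_k-x_k(\tilde\xi)\big).$$
By Lemma \ref{test} and the central limit theorem, applied conditionally on $\tilde\xi$,
\begin{equation}\label{clmean}
\EE_\xi F=u_1(0)+o(1)\quad\text{uniformly on }\supp\chi.
\end{equation}

To compute the quantum mean, write $\chi=\sum\chi_i$, with each $\chi_i$ satisfying (R). Fix $i$, and regard functions of $\xi$ as functions of $z=\kappa^{-1}(\xi)$. For $m\le k\le n$ set
$$b_k=\chi_i\,u_{v_k}(y_k),\qquad y_k=\sum_{m\le j<k}s_j\cdot q_j+Y_k-Y_m(\tilde\xi).$$
By (R1), all derivatives of positive order of $Y_k$ are $O(\sqrt n)$. In the coordinates $z$ we have $w_k=\eta\{x_k,Y_{k+1}\}$. Thus $w_k=O(n^{-1/2})$ and $v_k=O(1)$, together with all derivatives, and $b_k\in S(\sqrt n)$. We claim that
\begin{equation}\label{second}
f_k^*\#b_{k+1}\#f_k-b_k\in n^{-3/2}S(\sqrt n).
\end{equation}

We expand by (C2) and compute modulo $n^{-3/2}S(\sqrt n)$, which contains the remainder of order $\eta^3$. Note that $y_{k+1}=y_k+s_k\cdot(q_k-x_k)$. The term of order $\eta^0$ is therefore
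$$\chi_i\big(u_{v_{k+1}}+\tfrac12s_k^t\Sigma s_k\,u''_{v_{k+1}}\big)(y_k).$$
The term of order $\eta$ vanishes, as in \eqref{first}. At order $\eta^2$, terms with at most one derivative on $b_{k+1}$ are negligible. Writing $\{a,a'\}=\sum_\alpha\partial_\alpha a\,\partial^\alpha a'$, with $\alpha=1,\dots,2d$, the other terms add up to
$$\frac{\eta^2}4\sum_{\alpha,\alpha'}\int\big(\partial_\alpha f_k\,\partial_{\alpha'}f_k-f_k\,\partial_\alpha\partial_{\alpha'}f_k\big)\,\partial^\alpha\partial^{\alpha'}b_{k+1}\,\d q_k.$$
Here
$$\partial^\alpha\partial^{\alpha'}b_{k+1}=\chi_iu''_{v_{k+1}}(y_k)\,\partial^\alpha Y_{k+1}\,\partial^{\alpha'}Y_{k+1}+O(\sqrt n\,\langle q_k-x_k\rangle),$$
and each further derivative of the error costs a factor $\sqrt n$. On $\supp\chi_i$ we have $-\int f_k\partial_\alpha\partial_{\alpha'}f_k=\int\partial_\alpha f_k\partial_{\alpha'}f_k=\partial_\alpha x_k^t\,\cI\,\partial_{\alpha'}x_k$. So the term of order $\eta^2$ is $\frac12\chi_iw_k^t\cI w_k\,u''_{v_{k+1}}(y_k)$. The sum of all terms is $\chi_i(u_{v_{k+1}}+\frac12(v_k-v_{k+1})u''_{v_{k+1}})(y_k)$. Since $v_k-v_{k+1}=O(1/n)$, this proves \eqref{second}.

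Eq.~\eqref{step} applies to $b=b_{k+1}$, and $b_n=F\chi_i$. Sum \eqref{step} and \eqref{second} over $m\le k<n$, and then apply Lemma \ref{tele} to $b_m$. This yields
$$W_n^*(F\otimes\hat\chi_i)W_n=\cF\Op_\eta(\EE_\xi b_m)\cF^*+O(n^{-1/2}+m/n).$$
By Lemma \ref{test}, $\EE_\xi b_m-\chi_i\EE_\xi u_{v_m}(0)$ tends to zero uniformly. It is bounded in $S(\sqrt n)$, so by interpolation and (C1) its quantization tends to zero. By Lemma \ref{fisher}, the symbol $\chi_i\EE_\xi u_{v_m}(0)$ lies in the smaller class $S(\sqrt m)$, and by Lemma \ref{test} it is at least $\chi_iu_{1+\varrho t^2}(0)-o(1)$. Since $\eta m\to0$, (C3) and (R2) give, after summing over $i$ and using $1-\hat\chi\ge-C\eps^2$,
$$\liminf\int F\,\d\PP^{(n)}_{\eps,\rho_\eps}\ge\int\chi\,u_{1+\varrho t^2}(0)\,\d\mu_0.$$
By \eqref{clmean}, $\limsup\int F\,\d P^{(n)}_{\mu_\eps}\le u_1(0)+1-\int\chi\,\d\mu_0$. Letting $\chi$ increase to $1$ on $\cO$, we obtain the implication in the theorem, with
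$$G(t)=\int\Big[\Big(1+\frac1{R^2}\Big)^{-1/2}-\Big(1+\frac{1+\varrho t^2}{R^2}\Big)^{-1/2}\Big]\d\mu_0.$$
This function has the stated properties. The argument applies along any sequence $\eps\to0$, so the last assertion follows together with Theorem \ref{main}.\hfill$\square$

\section{Examples of particle dynamics, and a counterexample}

\subsection{Free particle, magnetic field, oscillators}
For a free particle, and for a particle in a uniform magnetic field in $\rr^3$, one has $r=2$. For harmonic oscillators with positive frequencies, $r=1$. Assumption (QF) holds except for the resonant values of $\tau$ listed in \cite[Sect.~6]{BFF}. For a standard instrument, the classical description thus ends at $n\asymp\eps^{-1/2}$ and at $n\asymp\eps^{-1}$, respectively. This is so for every state, including a spherical wave.

\subsection{Particle in an external potential}
The definition of $\Gamma_{\rm esc}$ allows long-range potentials, such as a smoothed Coulomb potential, and it imposes no non-trapping condition. By Poincar\'e recurrence, almost every point with a bounded forward orbit has a bounded backward orbit. So Theorems \ref{main} and \ref{conv} apply to every absolutely continuous beam of positive energy that comes in from infinity.

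For $d=1$ and a confining potential, almost every point lies in an action-angle domain, by Sard's theorem. In any dimension, for a potential and a uniform magnetic field, the immersion condition in (T) holds with $\ell=2$ if $\tau$ is small, because $\partial_px_1=\tau\mathbf 1+O(\tau^2)$.

The Birkhoff normal form gives (KAM), with $\Lambda$ a point, near every smooth Lagrangian invariant torus that carries a linear Diophantine flow. For analytic, non-degenerate, nearly integrable systems, one can take $\Lambda$ of positive measure \cite{Popov}.

\subsection{Two barriers of equal height: proof of Proposition \ref{log}(ii)}
Let $R$ be large, and let $L>3R$ be an integer. Choose $V\in C_c^\infty(\rr)$ equal to $R^2-x^2/2$ for $|x|\le R$, equal to $R^2-(x-L)^2/2$ for $|x-L|\le R$, and less than $R^2$ elsewhere. Let $\tau\ge2\log(R/2)$ be the time that the orbit of energy $R^2$ takes from $2$ to $L-2$. Let $E=\mathbb Z$ and $f_q(x)=g(x-q)$, where $g\in C_c^\infty(-1,1)$ is real, $g=1$ near $0$ and $\sum_qg(x-q)^2=1$. Take $\eps=e^{-N\tau}$, $N\geq2$, and consider the record of length $2N+2$
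\begin{equation}\label{record}
(-2,\underbrace{0,\dots,0}_{N-1},2,\ L-2,\underbrace{L,\dots,L}_{N-1},L-2).
\end{equation}
A classical orbit that crosses the first barrier has energy above $\max V$ and never turns back. So \eqref{record} has probability zero under every $P_\mu^{(n)}$. We show that its quantum probability stays bounded below.

Let $a\in C_c^\infty(\rr)$ and $\mathcal Ta(x)=\pi^{-1/2}\int a(y)e^{-2ixy}\d y$. We claim that, in $L^2$ and up to a phase,
\begin{equation}\label{passage}
U\big(g(\hat x)U\big)^{N-1}\big(ae^{-ix^2/2\eps}\big)=(\mathcal Ta)\,e^{ix^2/2\eps}+O(1/R)+o(1)\qquad(N\to\infty),
\end{equation}
where the constant in $O(1/R)$ depends only on $a$ and $g$. Let $U_0$ be the time-$\tau$ propagator of $R^2+\frac12(p^2-x^2)$, and let $\psi_k=U_0^k(ae^{-ix^2/2\eps})$. Up to a phase, $U_0^N$ has the kernel
$$(2\pi\eps\sinh s)^{-1/2}\exp\Big(i\,\frac{(x^2+y^2)\cosh s-2xy}{2\eps\sinh s}\Big),\qquad s=N\tau.$$
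Since $2\eps\sinh s\to1$ and $\coth s=1+O(\eps^2)$, we get $\psi_N=(\mathcal Ta)e^{ix^2/2\eps}+o(1)$, up to a phase. The Heisenberg equations give
$$\|(\hat x+\hat p)\psi_k\|\le Ce^{-(N-k)\tau},\qquad\|(\hat x-\hat p)\psi_k\|\le Ce^{-k\tau}.$$
Set $\Pi=g(e^\tau(\hat x+\hat p)/R)\,g((\hat x-\hat p)/R)$. Since $|1-g(y)|\le C|y|$,
$$\sum_{0<k<N}\|(1-g(\hat x))\psi_k\|+\sum_{0\le k<N}\|(1-\Pi)\psi_k\|\le C/R.$$
Orbits that start in the microsupport of $\Pi$ remain in $|x|<R$ up to time $\tau$. Hence $(U-U_0)\Pi=O(\eps^\infty)$, by Egorov's theorem for fixed times. A telescoping sum now gives \eqref{passage}.

Between the barriers, the orbit of energy $R^2$ has no turning point. In time $\tau$ it carries $x\in(1,3)$ to $L-4/x$. For $b\in C_c^\infty(1,3)$, the WKB approximation at the fixed time $\tau$ therefore gives, up to a phase,
$$U\big(be^{ix^2/2\eps}\big)=b^\sharp(x-L)\,e^{-i(x-L)^2/2\eps}+o(1),\qquad b^\sharp(y)=\tfrac2{|y|}\,b(-4/y).$$
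Put $g_\pm=g(\cdot\mp2)$. Start from $ae^{-ix^2/2\eps}$, with $\|a\|=1$ and $a\prec g_-$, and apply \eqref{passage} at both barriers. The square root of the probability of \eqref{record} is at least
$$\big\|g_-\mathcal T\big(g_-(g_+\mathcal Ta)^\sharp\big)\big\|-C/R-o(1).$$
The first term is independent of $R$. It is positive, because $\mathcal T$ maps non-zero functions of compact support to non-zero entire functions. It remains to fix $R$ large enough.\hfill$\square$

\appendix
\section{Long-time semi-classical analysis}

We prove Proposition \ref{frames}. Note that $\Op_\eps(c)=\Op_{\eps n}(c(x,p/n))$. In cases (a), (b) and (e), $\eps n^2$ is bounded.

\subsection{Escaping orbits}
At positive energy, $\frac{\d^2}{\d t^2}\frac12|x|^2=2h-2V-x\cdot\nabla V\ge h$ when $|x|$ is large. So an orbit that reaches a large $|x|$ with $x\cdot p>0$ escapes linearly. It follows that $\Gamma_{\rm esc}$ is open and that, on every open set $\mathcal N\Subset\Gamma_{\rm esc}$,
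\begin{equation}\label{escape}
\langle x(t)\rangle\ge c\langle t\rangle,\qquad t\ge0.
\end{equation}

\begin{lemma}\label{jacobi}
For $0\le t\le s$ and $|\alpha|+|\gamma|\ge1$, one has on $\phi_s(\mathcal N)$
$$|\partial_x^\alpha\partial_p^\gamma\phi_{t-s}|\le C_{\alpha\gamma}\langle s\rangle^{|\gamma|},\qquad\frac{\partial x(t)}{\partial p(s)}=(t-s)\mathbf 1+O(\langle s\rangle\langle t\rangle^{-\beta}).$$
Moreover, the derivative of $\phi_s$ is $O(\langle s\rangle)$ on $\mathcal N$.
\end{lemma}

\begin{proof}
Let $y(t)$ be the derivative $\partial_x^\alpha\partial_p^\gamma$ of $x(t)$ with respect to the data at time $s$. Then
$$y(t)=y(s)+(t-s)\dot y(s)+\int_t^s(t'-t)\,\ddot y(t')\,\d t',$$
and the first two terms are $O(\langle s\rangle^{|\gamma|})$. Further, $\ddot y=-V''(x)y+\mathcal R$, where $\mathcal R$ consists of derivatives of $V$ of order at least three, multiplied by lower derivatives of $x$. By \eqref{escape} and induction on $|\alpha|+|\gamma|$, we have $|\mathcal R(t')|\le C\langle t'\rangle^{-3}\langle s\rangle^{|\gamma|}$. Since $t'|V''(x(t'))|\le C\langle t'\rangle^{-1-\beta}$ is integrable, Gronwall's lemma gives $y=O(\langle s\rangle^{|\gamma|})$. Integrating $\ddot y$ gives the same bound for $\dot y$. Inserting the bound into the integral gives the second formula. The last claim holds because a symplectic matrix has the same norm as its inverse.
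\end{proof}

Suppose that $c_t=c_{t_0}\circ\phi_{t_0-t}$, $0\le t_0\le t\le n\tau$, is supported in $\phi_t(\mathcal N)$ and satisfies $\|\partial_x^\alpha\partial_p^\gamma c_t\|\le C_{\alpha\gamma}\langle t\rangle^{|\gamma|}$. We claim that
\begin{equation}\label{egorov}
U(t-t_0)\,\hat c_{t_0}\,U(t_0-t)=\hat c_t+O(\eps^2n).
\end{equation}
By Duhamel's formula it suffices to show that $\frac i\eps[\hat h,\hat c_t]-\Op_\eps(\{h,c_t\})=O(\eps^2)$. The kinetic energy contributes nothing. By \eqref{escape}, we can write $V=V_1+V_2$, where $|\partial^\alpha V_1|\le C_\alpha\langle t\rangle^{-|\alpha|}$ and $V_2\in S(1)$ vanishes near $\supp c_t$. In the variables $(x,\langle t\rangle p)$ we have $c_t\in S(1)$, and Planck's constant is $\eps\langle t\rangle=O(\sqrt\eps)$. By (C2), $V_1$ contributes $O(\eps^{-1}(\eps\langle t\rangle)^3\langle t\rangle^{-3})=O(\eps^2)$, and $V_2$ contributes $O(\eps^\infty)$. This proves \eqref{egorov}.

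Now choose $\mathcal N$ and cutoffs $\chi\prec\zeta_0\prec\zeta_0'$ in $C_c^\infty(\mathcal N)$. Set
$$\cF=U^{-n},\qquad\kappa(x,p)=\phi^{-n}(x,p/n),\qquad\mathcal Z=\kappa^{-1}(\mathcal N),\qquad\zeta=\zeta_0\circ\kappa,\qquad\zeta'=\zeta_0'\circ\kappa.$$
Lemma \ref{jacobi} gives (R1), and \eqref{egorov} with $c_0=\chi a$ gives (R2). For (R3), let $\zeta_t=\zeta_0\circ\phi_{-t}$. By \eqref{egorov},
$$\Op_\eta(\zeta)\cF^*M_k\cF=U^{n-k}\,\hat\zeta_{k\tau}\hat f\,U^{k-n}+O(\eta^2).$$
For $t\ge k\tau$ put $c_t=\zeta_t\,(f\circ\phi_{k\tau-t})+\frac\eps{2i}\{\zeta_t,f\circ\phi_{k\tau-t}\}$. This family is transported by the flow, and it satisfies the hypothesis of \eqref{egorov} by Lemma \ref{jacobi}. By (C2), $\hat c_{k\tau}=\hat\zeta_{k\tau}\hat f+O(\eta^2)$ and $\hat c_{n\tau}=\Op_\eta(\zeta)\Op_\eta(f_k)+O(\eta^2)$. This proves (a).

\subsection{Invariant tori}
On a small ball $B$, the symplectic map $(\theta,I)\mapsto\xi$ agrees with the time-one map $\kappa_0$ of a compactly supported, time-dependent Hamiltonian; see \cite[\S11.1]{Zw}. Let $\cF$ be the corresponding propagator. The analogue of \eqref{comm} and Duhamel's formula give
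\begin{equation}\label{chart}
\cF^*\hat c\,\cF=\Op_\eps(c\circ\kappa_0)+O(\eps^2\lambda^3),\qquad c\in S(\lambda).
\end{equation}
Set $\kappa(\theta,I')=\kappa_0(\theta,I'/n)$ on the rescaled ball $\mathcal Z$. The point $\phi^k\kappa(\theta,I')$ has coordinates $(\theta+k\tau\omega(I'/n),I'/n)$. This gives (R1), with fixed cutoffs on $B$, rescaled. Eq.~\eqref{chart} gives (R2). We prove (R3) for any $\zeta\prec\zeta'$ in $S(1)$ supported in $\mathcal Z$.

A function $\sigma(I)\in C_c^\infty(\mathcal D)$, extended by zero to $\Gamma$, Poisson commutes with $h$. By \eqref{comm},
\begin{equation}\label{cons}
[U(t),\hat\sigma]=O(\eps^2|t|).
\end{equation}
Choose such functions $\sigma\prec\sigma'\prec\sigma''$, with $\sigma=1$ on $\kappa_0(B)$. Then $\Op_\eta(\zeta)\cF^*(1-\hat\sigma)=O(\eta^2)$ and $\hat\sigma\Op_\eps((1-\sigma')f)=O(\eps^2)$. By \eqref{cons}, we may therefore replace $f$ by $\sigma'f$.

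Expand $\sigma'f$ in a Fourier series in $\theta$. The seminorms of its terms $b=b_l(I)e^{il\cdot\theta}$ decrease rapidly in $l$, while the constants below grow polynomially. So it suffices to treat one term. Put $w=\sigma''\,l\cdot\omega$, so that $\{h,b\}=iwb$. By \eqref{comm}, (C2) and \eqref{cons}, the operator $A(t)=U(-t)\hat bU(t)$ satisfies $\dot A=\frac i2(\hat wA+A\hat w)+O(\eps^2\langle t\rangle)$. Integrating this equation and using \eqref{chart}, we find, with $s=k\tau/2$,
$$\cF^*A(k\tau)\cF=e^{is\hat w_1}\Op_\eps(b\circ\kappa_0)\,e^{is\hat w_1}+O(\eta^2),\qquad w_1=w\circ\kappa_0.$$

Let $w_0(\theta,I)=w(I)$ on all of $\rr^{2d}$. Then $w_0=w_1$ on $B$, and $e^{is\hat w_0}=\Op_\eps(e^{isw_0})$ exactly. In the rescaled variables, $e^{isw_0}\in S(1)$ for $|s|\le n\tau$. If $c\in S(1)$ is supported in $\mathcal Z$, (C2) thus gives $\Op_\eta(c)e^{is\hat w_0}(\hat w_1-\hat w_0)=O(\eta^3)$. By Duhamel's formula,
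$$\Op_\eta(c)\,e^{is\hat w_1}=\Op_\eta(c)\,e^{is\hat w_0}+O(n\eta^3),\qquad n\eta^3=O(\eta^2).$$
Apply this first with $c=\zeta$, and then with $c$ the first two terms of the expansion of $\zeta\#e^{isw_0}\#(b\circ\kappa_0)$. In this way both factors $e^{is\hat w_1}$ are replaced by $e^{is\hat w_0}$. Finally, the first-order terms in $e^{isw_0}\#(b\circ\kappa_0)\#e^{isw_0}$ cancel. So this symbol equals $e^{2isw_0}(b\circ\kappa_0)$ modulo $\eta^2S(1)$, and on $B$ the latter is $b\circ\phi^k\circ\kappa_0$. This proves (b).

\subsection{KAM tori}
Cutting off $h-K(I)$, we obtain $h'$ with $h-h'\in C_c^\infty(\Gamma)$ and $h'=K(I)$ near $\mathbb T^d\times\Lambda$. Let $U'$ and $\phi'$ be its propagator and its time-$\tau$ map. Put $\lambda=\eps^{-\delta}$, so that $\lambda^3\le n$. Choose functions $\sigma_0\prec\sigma_1\prec\sigma_2\prec\sigma_3$ of $I$ in $S(\lambda)$, with values in $[0,1]$, equal to $1$ within $\eps^\delta$ of $\Lambda$ and supported within $C\eps^\delta$ of $\Lambda$.

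Within $2C\eps^\delta$ of $\Lambda$, all derivatives of $h-h'$ are $O(\eps^\infty)$. By a continuity argument, an orbit of $h$ starting in $\supp\sigma_0$ has $\dot I=O(\eps^\infty)$ and $\dot\theta=\omega(I(0))+O(\eps^\infty)$ up to time $\tau/\eps$. This is the claim about $\phi'$.

Take $\chi=\sigma_0=\sum_i\sigma_0\chi_i$, where $(\chi_i)$ is a fixed partition of unity near $\mathbb T^d\times\Lambda$, as in (b) for $h'$. Keep $\cF$, $\kappa$ and $\zeta'$ from (b), and multiply $\zeta$ by $\sigma_1\circ\kappa$. Since $\lambda^3\le n$, (R1) and (R2) persist, and (R3) holds for $U'$. Moreover, $\Op_\eta(\zeta)\cF^*(1-\hat\sigma_2)=O(\eta^2)$.

It remains to replace $U'$ by $U$. For $j=2,3$ we have
$$\hat h'\hat\sigma_j-\hat\sigma_j\hat h=[\hat h',\hat\sigma_j]+\hat\sigma_j(\hat h'-\hat h)=O(\eps^3\lambda^3).$$
Hence $\hat\sigma_jU(t)=U'(t)\hat\sigma_j+O(\eta^2)$ for $|t|\le n\tau$. Since $\hat\sigma_2\hat f(1-\hat\sigma_3)=O(\eps^\infty)$, it follows that
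$$\hat\sigma_2U^{-k}\hat fU^k=U'^{-k}\hat\sigma_2\hat fU'^k\hat\sigma_3+O(\eta^2).$$
The same identity holds with $U'$ in place of $U$ on the left side. So (R3) holds for $U$, and (e) is proven.

\subsection{Quadratic and general Hamiltonians}
Under (QF), write $J=J_se^N$, where $J_s$ is semisimple with bounded powers, and $N\in\mathfrak{sp}(2d,\rr)$ is nilpotent and commutes with $J_s$. The Jacobson--Morozov theorem gives a diagonalizable $Y\in\mathfrak{sp}(2d,\rr)$ with $[Y,N]=2N$ and with eigenvalues in $[1-r,r-1]$; if $N=0$, take $Y=0$. The matrix $L=n^{Y/2}$ is symplectic, and
$$J^kL=J_s^kL\,e^{kN/n}=O(n^{(r-1)/2}),\qquad0\le k\le n.$$
Take $\kappa=n^{-(r-1)/2}L$ and $\zeta=\zeta'=1$, and let $\cF$ be the metaplectic operator of $L$ composed with a dilation. Then (R1) holds, and (R2) and (R3) hold without error. This proves (c).

For general $h$, Gronwall's lemma gives $|\partial^\alpha\phi_t|\le C_\alpha\lambda^{|\alpha|}$ for $|\alpha|\geq1$ and $|t|\le n\tau$, with $\lambda=e^{Cn/2}\ge n$; see also \cite{BR}. Take $\kappa(z)=z/\lambda$ and $\zeta=\zeta'=1$, and let $\cF$ be a dilation. By \eqref{comm}, the error in (R3) is $O(n\eps^2\lambda^3)=O(\eta^2)$. This proves (d).\hfill$\square$

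\begin{thebibliography}{99}
\bibitem{BBFF} M.~Ballesteros, T.~Benoist, M.~Fraas, J.~Fr\"ohlich, \textit{The appearance of particle tracks in detectors}, Commun. Math. Phys. 385 (2021); arXiv:2007.00785.
\bibitem{BFF} T.~Benoist, M.~Fraas, J.~Fr\"ohlich, \textit{The appearance of particle tracks in detectors -- II: the semi-classical realm}, arXiv:2202.09558.
\bibitem{BO} Y.~Borns-Weil, I.~Oltman, \textit{Particle trajectories for quantum maps}, arXiv:2210.03224.
\bibitem{BR} A.~Bouzouina, D.~Robert, \textit{Uniform semiclassical estimates for the propagation of quantum observables}, Duke Math. J. 111 (2002).
\bibitem{CM} C.~M.~Caves, G.~J.~Milburn, \textit{Quantum-mechanical model for continuous position measurements}, Phys. Rev. A 36 (1987).
\bibitem{DZ} S.~Dyatlov, J.~Zahl, \textit{Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. 26 (2016).
\bibitem{FP} C.~Fefferman, D.~H.~Phong, \textit{On positivity of pseudo-differential operators}, Proc. Natl. Acad. Sci. USA 75 (1978).
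\bibitem{GZ} J.~Galkowski, M.~Zworski, \textit{Classical--quantum correspondence in Lindblad evolution}, arXiv:2403.09345.
\bibitem{HRR} F.~Hern\'andez, D.~Ranard, C.~J.~Riedel, \textit{Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians}, Commun. Math. Phys. 406 (2025).
\bibitem{Hor} L.~H\"ormander, \textit{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{Popov} G.~Popov, \textit{Invariant tori, effective stability, and quasimodes with exponentially small error terms I}, Ann. Henri Poincar\'e 1 (2000).
\bibitem{SK} A.~A.~Semenov, A.~B.~Klimov, \textit{Dual form of the phase-space classical simulation problem in quantum optics}, arXiv:2009.05843.
\bibitem{Wang} X.~P.~Wang, \textit{Approximation semi-classique de l'\'equation de Heisenberg}, Commun. Math. Phys. 104 (1986).
\bibitem{Zw} M.~Zworski, \textit{Semiclassical Analysis}, American Mathematical Society, 2012.
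\end{thebibliography}

\end{document}
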